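\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\rre}{\rho_{\mathrm{re}}}
\newcommand{\rim}{\rho_{\mathrm{im}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

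\title{On real and imaginary roots of Wronskian Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roffelsen and Stokes counted the real and the imaginary roots of the generalised Okamoto polynomials, which are the Wronskian Hermite polynomials of $3$-core partitions. We prove that, for every partition, the real and imaginary roots are counted by the odd columns and odd rows of the Young diagram, with weights that equal one at simple and triple roots. We then bound the multiplicities. This gives the exact numbers of distinct real and imaginary roots for all polynomials in the rational solutions of the $A_4$ Painlev\'e system, and for almost all Wronskians of $r$ Hermite polynomials of degree less than $N$ when $r=o(N/\log^{3/2}N)$. We also prove Veselov's conjecture, that nonzero roots are simple, for almost all such Wronskians when $r=o(N^{2/3}/\log^{5/3}N)$, and for all but finitely many partitions of any given $2$-weight. The main tool is a rank two module attached to each root, together with its reductions modulo primes.
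\end{abstract}

\maketitle

\section{Introduction}

To each partition $\lambda$ one associates a Wronskian $H_\lambda$ of Hermite polynomials. These polynomials give all rational solutions of the fourth Painlev\'e equation and of its higher order analogues, the $A_{2n}$ Painlev\'e systems \cite{NY99,CGGM20,GGM21}. Their real and imaginary roots locate the singularities of these solutions on the two axes.

When $\lambda$ is a $3$-core, $H_\lambda$ is a generalised Okamoto polynomial. B.~Yang and J.~Yang \cite{YY23} showed that the roots on the axes then decide which rational solutions of the Sasa--Satsuma equation are partial-rogue waves. This led Roffelsen and Stokes \cite{RS24} to count them, by an induction over six regions of parameter space.

Their result can be restated as follows. Let $\rre(\lambda)$ and $\rim(\lambda)$ be the numbers of distinct \emph{nonzero} real and purely imaginary roots of $H_\lambda$. Let $\odd(\lambda)$ be the number of odd parts of $\lambda$, let $\lambda'$ be the conjugate partition, and let $(\delta,\delta-1,\dots,1)$ be the $2$-core of $\lambda$.

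\begin{theorem}[Roffelsen and Stokes \cite{RS24}]\label{th:RS}
If $\lambda$ is a $3$-core, then
\begin{equation}\label{eq:count}
\rre(\lambda)=\odd(\lambda')-\lceil\delta/2\rceil,\qquad
\rim(\lambda)=\odd(\lambda)-\lceil\delta/2\rceil .
\end{equation}
\end{theorem}

For other partitions the obstacle is the possibility of multiple roots. Veselov conjectured that the nonzero roots of every $H_\lambda$ are simple \cite{FHV12}. This is known for partitions with two parts \cite{GG15} and for a few special shapes \cite{Dur20,GrGr20,WZ26}. Garc\'ia-Ferrero and G\'omez-Ullate \cite{GG15} obtained a formula equivalent to \eqref{eq:count} for all $\lambda$, but under a non-degeneracy hypothesis that is closely related to the conjecture and remains unproved.

We prove a weighted form of \eqref{eq:count} for all partitions, with no hypothesis, and three theorems on multiplicities. Together they have the following consequence.

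\begin{corollary}\label{cor:intro}
The formulas \eqref{eq:count} hold
\begin{enumerate}[(a)]
\item for every $k$-core with $k\le 6$, and for every partition that occurs in a rational solution of the $A_4$ Painlev\'e system;
\item for all but finitely many of the $H_\lambda$ with any given number of nonzero complex roots, counted with multiplicity;
\item for a proportion $1-o(1)$ of the Wronskians of $r$ distinct Hermite polynomials of degree less than $N$, as $N\to\infty$ with $r=o(N/\log^{3/2}N)$.
\end{enumerate}
Statement (b) also holds for Veselov's conjecture, and so does (c) if $r=o(N^{2/3}/\log^{5/3}N)$.
\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} states the four main theorems and compares them with earlier work. Section \ref{sec:tools} introduces the module attached to a root and its reduction modulo a prime. The theorems are proved in Sections \ref{sec:weighted}--\ref{sec:box}, and Section \ref{sec:conclusions} describes what remains open.

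\section{Preliminaries}\label{sec:prelim}

\subsection{Wronskian Hermite polynomials}
We use the monic Hermite polynomials defined by
\[
\sum_{n\ge0}\He_n(x)\frac{t^n}{n!}=e^{xt-t^2/2}.
\]
A partition $\lambda$ with at most $r$ parts has the \emph{index set} $S=\{\lambda_i+r-i:1\le i\le r\}$. Every $r$-element subset of $\Z_{\ge0}$ arises in this way. Writing $S=\{n_1<\dots<n_r\}$, we put
\[
H_\lambda=H_S=\frac{\Wr[\He_{n_1},\dots,\He_{n_r}]}{\prod_{i<j}(n_j-n_i)},\qquad H_\emptyset=1 .
\]
This polynomial is monic of degree $|\lambda|$ and does not depend on $r$. By \cite[Theorem 4.2]{BDS20},
\begin{equation}\label{eq:characters}
H_\lambda(x)=\sum_{j}(-1)^j\omega_\lambda(K_j)\,x^{|\lambda|-2j},\qquad
\omega_\lambda(K_j)=\frac{|K_j|\,\chi^\lambda(K_j)}{\chi^\lambda(1)} .
\end{equation}
Here $\chi^\lambda$ is the irreducible character of the symmetric group $\mathfrak S_{|\lambda|}$ labelled by $\lambda$, and $K_j$ is the class of products of $j$ disjoint transpositions.

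The numbers $\omega_\lambda(K_j)$ are integers, so $H_\lambda\in\Z[x]$. Conjugating $\lambda$ multiplies $\omega_\lambda(K_j)$ by $(-1)^j$, so
\begin{equation}\label{eq:duality}
H_\lambda(ix)=i^{|\lambda|}H_{\lambda'}(x).
\end{equation}
Finally, $|\omega_\lambda(K_j)|\le|K_j|\le|\lambda|^{2j}/(2^jj!)$ and $\sum_{j\ge1}1/(2^jj!)<1$. Hence
\begin{equation}\label{eq:rootbound}
|x_0|\le|\lambda|\quad\text{for every root $x_0$ of $H_\lambda$.}
\end{equation}

\subsection{Cores, quotients and periods}
We refer to \cite[\S2.7]{JK81} for the combinatorics. The number of hooks of length $k$ in $\lambda$ is
\[
h_k(\lambda)=\#\{n\in S:\ n\ge k,\ n-k\notin S\},
\]
and $\lambda$ is a \emph{$k$-core} if $h_k(\lambda)=0$. The partition $\core_k\lambda$ is obtained by replacing the elements of $S$ in each class modulo $k$ by the smallest non-negative integers of that class.

The $2$-core is a staircase $(\delta,\dots,1)$. Choose the parity of $r$ so that $S$ has at least as many odd as even elements; the excess is then $\delta$. The \emph{$2$-quotient} $(\mu,\nu)$ is the pair of partitions with index sets $\{b:2b+1\in S\}$ and $\{a:2a\in S\}$, and $w=|\mu|+|\nu|$ is the \emph{$2$-weight}. The map $\lambda\mapsto(\delta,\mu,\nu)$ is a bijection. By \cite[Theorem 3.1]{BDS20}, $H_\lambda$ vanishes to order $\delta(\delta+1)/2$ at the origin and has $2w$ nonzero roots, counted with multiplicity.

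\begin{definition}[period]
The \emph{period} of $\lambda$ is $\per(\lambda)=\min_{k\ge1}\bigl(k+2h_k(\lambda)\bigr)$.
\end{definition}

The number $k+2h_k(\lambda)$ is the size of the symmetric difference of the Maya diagram $S\cup\Z_{<0}$ and its translate by $k$. By the classification in \cite{GGM21}, the rational solutions of the $A_{2n}$ Painlev\'e system are therefore built from polynomials $H_\lambda$ with $\per(\lambda)\le 2n+1$.

\begin{definition}[level]
The \emph{level} $\ell_\lambda(x_0)=\ell_S(x_0)$ of $x_0\in\C$ is the integer $\ell\ge0$ for which $H_\lambda$ vanishes to order $\ell(\ell+1)/2$ at $x_0$.
\end{definition}

It is well known that the order always has this form \cite{DG86}; Lemma \ref{lem:level} gives a proof. Levels $1,2,3$ correspond to multiplicities $1,3,6$, and $\ell_\lambda(0)=\delta$.

\section{Main results}\label{sec:main}

The first theorem applies to all partitions. It is proved in Section \ref{sec:weighted}.

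\begin{theorem}[arbitrary partitions]\label{th:weighted}
For every partition $\lambda$,
\[
\sum_{x\in\R}\Bigl\lceil\frac{\ell_\lambda(x)}2\Bigr\rceil=\odd(\lambda'),\qquad
\sum_{x\in i\R}\Bigl\lceil\frac{\ell_\lambda(x)}2\Bigr\rceil=\odd(\lambda).
\]
In particular, the right-hand sides of \eqref{eq:count} are always upper bounds. Both are attained if and only if every nonzero real or imaginary root has multiplicity at most three.
\end{theorem}

Thus \eqref{eq:count} needs less than Veselov's conjecture, since triple roots do not affect it. The next theorem, proved in Section \ref{sec:period}, takes advantage of this.

\begin{theorem}[small period]\label{th:period}
If $x_0\ne0$, then $2\ell_\lambda(x_0)+1\le\per(\lambda)$. Hence the nonzero roots of $H_\lambda$ are simple if $\per(\lambda)\le4$, and \eqref{eq:count} holds if $\per(\lambda)\le6$.
\end{theorem}

\begin{remark}
Theorem \ref{th:RS} is the case of $3$-cores, which have period at most three. For example, up to a constant factor the polynomial $Q^{[YY]}_{m,n}(z)$ of \cite{RS24} is $H_S(iz/\sqrt2)$, where $S=\{2,5,\dots,3m-1\}\cup\{1,4,\dots,3n-2\}$. For $n\le m$ the parts of $\lambda$ are
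\[
1,1,2,2,\dots,n,n,\ n+2,n+4,\dots,2m-n .
\]
So $\odd(\lambda)$ is $n$ for even $n$ and $m+1$ for odd $n$. Likewise $\odd(\lambda')$ is $m-n$ for even $m-n$ and $m+1$ for odd $m-n$. These are the numbers of real and imaginary roots, including the origin, in \cite[Corollary 1.2]{RS24}.
\end{remark}

The remaining two theorems place no restriction on the period. The first is proved in Section \ref{sec:quotient}.

\begin{theorem}[fixed $2$-quotient]\label{th:quotient}
Fix partitions $\mu,\nu$ and put $w=|\mu|+|\nu|$. Among the infinitely many partitions $\lambda$ with $2$-quotient $(\mu,\nu)$, at most $w(w-1)/2$ are such that $H_\lambda$ has a multiple nonzero root.
\end{theorem}

The last theorem concerns partitions in an $r\times(N-r)$ box, that is, Wronskians of $r$ Hermite polynomials of degree less than $N$. By \eqref{eq:duality} it is enough to consider $r\le N/2$. The proof is in Section \ref{sec:box}.

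\begin{theorem}[partitions in a box]\label{th:box}
Let $N\ge3$ and $1\le r\le N/2$. Choose $\lambda$ uniformly at random among the partitions with at most $r$ parts, each at most $N-r$.
\begin{enumerate}[(a)]
\item For each $k\ge2$ there is a constant $C_k$, independent of $r$ and $N$, such that
\[
\Prob\bigl(H_\lambda\text{ has a nonzero root of level}\ge k\bigr)\le
C_k\,r\log^2N\left(\frac{\log^2N+\sqrt{r\log N}}{N}\right)^{k-1}.
\]
\item In each of the formulas \eqref{eq:count}, the difference between the two sides has expectation $O(\log^4N)$, uniformly in $r$.
\end{enumerate}
\end{theorem}

For fixed $r$, part (a) shows that Veselov's conjecture fails with probability $O(N^{-1}\log^4N)$ and that \eqref{eq:count} fails with probability $O(N^{-2}\log^6N)$. The case $k=4$ shows that, in large boxes of any shape, almost all $H_\lambda$ have no nonzero root of multiplicity above six.

Parts (a) and (b) of Corollary \ref{cor:intro} follow from Theorems \ref{th:weighted}, \ref{th:period} and \ref{th:quotient}. Part (c) and its version for Veselov's conjecture follow from Theorem \ref{th:box}(a) with $k=3$ and $k=2$.

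\subsection{Comparison with the literature}
The induction behind Theorem \ref{th:weighted} is that of Adler \cite{Adl94} and of \cite{GG15}. We add a local sign count that is valid at roots of every multiplicity, and this removes the hypothesis in \cite[Theorem 1.4]{GG15}. The weights $\lceil\ell/2\rceil$ appear in the work of Grinevich and Novikov \cite{GN11} on singular finite-gap potentials, where they count the negative squares of an indefinite inner product.

For odd periods, the bound in Theorem \ref{th:period} corresponds to a known restriction on the residues of solutions of the dressing chain \cite{Ves01,GGM21}. The case $\per(\lambda)\le4$ contains the simplicity results for rectangles \cite{Dur20}, for the shapes $(n,k,k-1,\dots,1)$ \cite{GrGr20}, and for the progressions of difference four in \cite[Theorem 1.1(iii)]{WZ26}. In \cite{CGGM20} it was proposed to count the real poles of the $A_4$ rational solutions with the conditional formula of \cite{GG15}. Theorem \ref{th:period} justifies that formula for the number of distinct roots.

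Theorems \ref{th:quotient} and \ref{th:box} are the principal new results. To our knowledge, neither Veselov's conjecture nor \eqref{eq:count} was known for a positive proportion of the partitions with $r$ parts for any $r\ge4$. Grosu and Grosu \cite{GrGr20} approached both questions through irreducibility, which they proved for certain partitions with two parts. We need only an upper bound on the number of irreducible factors. Lemma \ref{lem:core}, on which this bound rests, follows from their Schur-type congruence when the indices are distinct modulo $p$.

The limit of large $2$-core was studied in \cite{BDS20}. Conti and Masoero \cite{CM21} showed, in the wider setting of monster potentials, that the roots form clusters modelled on smaller Wronskian Hermite polynomials, and they studied the perturbation of these clusters. We use this picture for Theorem \ref{th:quotient}. Our argument does not need the smaller polynomials to satisfy Veselov's conjecture.

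\section{Tools}\label{sec:tools}

\subsection{The module attached to a point}
Let $\F$ be a field and $x_0\in\F$. The operator
\[
\Theta=t\frac{d}{dt}+x_0t-t^2
\]
on $\F[t]$ raises degrees by exactly two. So each polynomial can be written uniquely as
\begin{equation}\label{eq:basis}
P=A(\Theta)1+B(\Theta)t,\qquad\text{and}\quad \deg P=\max(2\deg A,\,2\deg B+1).
\end{equation}

\begin{lemma}\label{lem:degrees}
Let $\Lambda\subset\F[t]$ be a $\Theta$-stable subspace of codimension $r$. There is an integer $\ell(\Lambda)=\ell\ge0$ such that the degrees of the nonzero elements of $\Lambda$ are
\[
r-\ell+2j\quad\text{and}\quad r+\ell+1+2j\qquad(j\ge0).
\]
If $P\in\Lambda$ has degree $r-\ell$, then every element of $\Lambda$ of degree at most $r+\ell$ lies in $\F[\Theta]P$.
\end{lemma}
\begin{proof}
The set of degrees is closed under adding $2$ and omits exactly $r$ non-negative integers. If its least even and odd elements are $2a$ and $2b+1$, then $a+b=r$. These two elements thus have sum $2r+1$, which proves the first claim. All degrees up to $r+\ell$ are degrees of elements $\Theta^jP$, so the second claim follows by subtracting leading terms.
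\end{proof}

We call such a $P$ \emph{minimal}. It is unique up to a scalar.

Now take $\F=\C$. For $P\in\C[t]$ put $f_P(n)=\bigl(P(d/dx)\He_n\bigr)(x_0)$, so that
\begin{equation}\label{eq:fP}
\sum_{n\ge0}f_P(n)\frac{t^n}{n!}=P(t)e^{x_0t-t^2/2}.
\end{equation}
It follows that
\begin{equation}\label{eq:actions}
f_{\Theta P}(n)=nf_P(n),\qquad f_{t^kP}(n)=n(n-1)\cdots(n-k+1)f_P(n-k),
\end{equation}
where the last expression is zero for $n<k$. For an index set $S$ with $r$ elements, define
\[
\Lambda_S=\{P\in\C[t]:f_P(n)=0\text{ for all }n\in S\}.
\]
This subspace is $\Theta$-stable and contains $t^m\C[t]$ for $m>\max S$. It has codimension $r$, because the exponential in \eqref{eq:fP} is an invertible power series.

\begin{lemma}\label{lem:level}
Let $\ell=\ell(\Lambda_S)$. The orders of vanishing at $x_0$ of the nonzero elements of $\operatorname{span}\{\He_n:n\in S\}$ are
\begin{equation}\label{eq:orders}
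0,1,\dots,r-\ell-1\quad\text{and}\quad r-\ell+1,\ r-\ell+3,\ \dots,\ r+\ell-1 .
\end{equation}
The order of $H_S$ at $x_0$ is $\ell(\ell+1)/2$, so that $\ell_S(x_0)=\ell(\Lambda_S)$.
\end{lemma}
\begin{proof}
An integer $j$ is a degree in $\Lambda_S$ exactly when, on the span, the $j$th derivative at $x_0$ is a linear combination of the lower ones. This happens exactly when no element of the span has order $j$. So the orders are the omitted degrees, which are those in \eqref{eq:orders}. The order of the Wronskian is their sum minus $\binom r2$, which is $1+2+\dots+\ell$.
\end{proof}

\subsection{Adding and removing indices}

\begin{lemma}\label{lem:moves}
Let $\ell=\ell_S(x_0)$ and let $P$ be minimal in $\Lambda_S$.
\begin{enumerate}[(a)]
\item If $n\notin S$, then $\ell_{S\cup\{n\}}(x_0)$ is either $\ell+1$ or $\max(\ell-1,0)$.
\item If $E$ is a finite set disjoint from $S$ on which $f_P$ vanishes, then $\ell_{S\cup E}(x_0)=\ell+|E|$.
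\item At least $(r+\ell)/2$ elements $n\in S$ satisfy $P\notin(\Theta-n)\C[t]$. If $\ell\ge1$, then for each of them $P$ is minimal in $\Lambda_{S\setminus\{n\}}$ and $\ell_{S\setminus\{n\}}(x_0)=\ell-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Passing to $\Lambda_{S\cup\{n\}}$ removes one degree. The remaining set is closed under adding $2$, so the removed degree is $r+\ell+1$ or $r-\ell$. These give the two stated values.

(b) We have $P\in\Lambda_{S\cup E}\subset\Lambda_S$. So the least degree is unchanged, while the codimension grows by $|E|$.

(c) If $P\in(\Theta-n)\C[t]$, then $n$ is a common root of $A$ and $B$ in \eqref{eq:basis}. There are at most $\frac12\deg P=(r-\ell)/2$ such $n$. Take any other $n\in S$, and suppose that a nonzero $Q\in\Lambda_{S\setminus\{n\}}$ has smaller degree than $P$. Then $(\Theta-n)Q$ lies in $\Lambda_S$ and has degree at most $r-\ell+1\le r+\ell$. By Lemma \ref{lem:degrees} it is a nonzero scalar multiple of $P$, contrary to the choice of $n$.
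\end{proof}

\subsection{Reduction modulo a prime}
The next two lemmas concern roots that remain nonzero modulo an odd prime. The first bounds their level and the second bounds their number.

\begin{lemma}\label{lem:modp}
Let $x_0$ be an algebraic integer with minimal polynomial $F$, and let $p$ be an odd prime not dividing $F(0)$. Then $2\ell_S(x_0)+1\le p$ for every $S$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the local ring of $\mathbb Q(x_0)$ at a prime above $p$, and let $\F$ be its residue field. Then $x_0$ is a unit of $\mathcal O$. The space $\Lambda_S$ is defined over $\mathbb Q(x_0)$ and contains all multiples of some $t^m$. Hence $\mathcal O[t]/(\Lambda_S\cap\mathcal O[t])$ is finitely generated and torsion-free, and so is free of rank $r$.

The image $\bar\Lambda$ of $\Lambda_S\cap\mathcal O[t]$ in $\F[t]$ therefore has codimension $r$. It is $\Theta$-stable and contains $t^m\F[t]$. A suitably scaled minimal element of $\Lambda_S$ has nonzero image, so $\bar\ell:=\ell(\bar\Lambda)\ge\ell_S(x_0)$.

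Write $\Theta=\theta+g$ with $\theta=t\,d/dt$ and $g=x_0t-t^2$. In characteristic $p$, Jacobson's formula for a derivation plus a multiplication operator reads $(\theta+g)^p=\theta^p+g^p+\theta^{p-1}(g)$. Here $\theta^p=\theta$, and $\theta^{p-1}(g)=g$ because $p$ is odd. Thus on $\F[t]$
\[
\Theta^p-\Theta=g^p=x_0^pt^p-t^{2p}.
\]
Since $x_0\ne0$ in $\F$, we can write $t^p$ as a polynomial in $g^p$ modulo $t^m$. Hence $t^p\bar\Lambda\subset\bar\Lambda$, and $r-\bar\ell+p$ is a degree in $\bar\Lambda$. Its parity is opposite to that of $r-\bar\ell$, so it is at least $r+\bar\ell+1$.
\end{proof}

For $0\le c<p$, let $k_c$ be the number of elements of $S$ congruent to $c$ modulo $p$, and put
\[
V_p(S)=\sum_{c=0}^{p-1}\Bigl(k_c-\frac{|S|}p\Bigr)^2=\sum_{c=0}^{p-1}k_c^2-\frac{|S|^2}{p}.
\]

\begin{lemma}\label{lem:core}
Let $p$ be an odd prime. The number of nonzero roots of $H_\lambda$ in $\overline{\F}_p$, counted with multiplicity, is at most
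\[
|\core_p\lambda|\le\frac p2\bigl(V_p(S)+|S|\bigr).
\]
\end{lemma}
\begin{proof}
Write $|\lambda|=|\core_p\lambda|+pv$. We use two standard facts from block theory. The defect groups of the $p$-block of $\chi^\lambda$ are the conjugates of a Sylow $p$-subgroup of $\mathfrak S_{pv}$ \cite[6.2.45]{JK81}. If $p\nmid\omega_\lambda(K)$ for a conjugacy class $K$, then some defect group centralises an element of $K$ \cite[Theorem 4.4]{Nav98}.

Suppose that $p\nmid\omega_\lambda(K_j)$. Then an element of $K_j$ commutes with each of $v$ disjoint $p$-cycles. On the support of such a cycle it acts as a power of the cycle, and hence trivially, since its square is the identity. So $2j\le|\lambda|-pv$, and \eqref{eq:characters} gives the first bound. For the second, we have
\[
|\core_p\lambda|=\sum_c\Bigl(ck_c+p\binom{k_c}2\Bigr)-\binom{|S|}2
=\frac p2V_p(S)+\sum_c\Bigl(c-\frac{p-1}2\Bigr)k_c .\qedhere
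\]
\end{proof}

\section{Proof for arbitrary partitions}\label{sec:weighted}

By \eqref{eq:duality} it is enough to prove the first identity of Theorem \ref{th:weighted}. Put $c_S(x)=\lceil\ell_S(x)/2\rceil$ and $W(S)=\sum_{x\in\R}c_S(x)$. We abbreviate $S\cup\{j\}$ to $Sj$, and similarly for two added indices.

\begin{lemma}\label{lem:recurrence}
If $j<k$ are not in $S$, then $W(S)+W(Sk)-W(Sj)-W(Sjk)=1$.
\end{lemma}
\begin{proof}
By Crum's theorem \cite{Cru55}, the functions $\psi_n=e^{-x^2/4}H_{Sn}/H_S$ satisfy $-\psi_n''+V\psi_n=n\psi_n$, with a potential $V$ independent of $n$. Jacobi's identity for Wronskians gives $\Wr[H_{Sj},H_{Sk}]=(k-j)H_SH_{Sjk}$. Therefore $u=\Wr[\psi_j,\psi_k]$ satisfies
\begin{equation}\label{eq:u}
u=(k-j)e^{-x^2/2}\frac{H_{Sjk}}{H_S},\qquad u'=-(k-j)\psi_j\psi_k .
\end{equation}
Consider the real rational function
\[
G=\frac{H_SH_{Sjk}}{H_{Sj}H_{Sk}}=-\frac{u}{u'}
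=\frac1{k-j}\Bigl(\frac{\psi_k'}{\psi_k}-\frac{\psi_j'}{\psi_j}\Bigr).
\]
For $x_0\in\R$, let $\iota(x_0)$ be $1$ if $G$ passes from negative to positive at $x_0$, $-1$ if it passes from positive to negative, and $0$ otherwise. Since $G\sim1/x$ at infinity, $\sum\iota(x_0)=1$. It remains to show that at each real point
\begin{equation}\label{eq:local}
\iota=(c_S-c_{Sjk})+(c_{Sk}-c_{Sj}).
\end{equation}

Let $\ell=\ell_S(x_0)$. By Lemma \ref{lem:moves}(a), $\psi_n$ has order $\ell+1$ or $-\ell$ at $x_0$, according as $\ell_{Sn}$ is $\ell+1$ or $\max(\ell-1,0)$. The value of $c_{Sn}$ in the first case exceeds its value in the second by one.

Suppose that $\psi_j$ and $\psi_k$ have different orders. Then $G$ has a simple pole, whose residue is positive exactly when $\psi_k$ has the larger order. So $\iota=c_{Sk}-c_{Sj}$. Also $u=(k-j)G\psi_j\psi_k$ has order zero, so $c_{Sjk}=c_S$ by \eqref{eq:u}. This proves \eqref{eq:local} in this case.

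Suppose now that the orders are equal, so that $c_{Sk}=c_{Sj}$. As $G=-u/u'$, we have $\iota=-1$ at a zero of $u$ and $\iota=1$ at a pole of $u$. We read off $\ell_{Sjk}$ from \eqref{eq:u}.
\begin{itemize}
\item If both orders are $\ell+1$, then $u$ vanishes at $x_0$, and so has order $2\ell+3$. Hence $\ell_{Sjk}=\ell+2$ and $c_S-c_{Sjk}=-1=\iota$.
\item If both are $-\ell<0$, then $u$ has a pole of order $2\ell-1$. Hence $\ell_{Sjk}=\max(\ell-2,0)$ and $c_S-c_{Sjk}=1=\iota$.
\item If both are zero, then $\ell=0$ and $u'(x_0)\ne0$. Either $u(x_0)\ne0$, and both sides of \eqref{eq:local} vanish, or $u$ has a simple zero, and both sides equal $-1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weighted}]
Put $a(S)=\odd(\lambda')=\lambda_1-\lambda_2+\lambda_3-\cdots$. We have $W(S)=a(S)$ when $|S|\le1$, since $\He_n$ has $n$ simple real roots. If $n$ exceeds all elements of $S$, then $a(Sn)=n-|S|-a(S)$. So $a$ satisfies the relation of Lemma \ref{lem:recurrence} whenever $j<k$ exceed all elements of $S$. Induction on the number of indices gives $W=a$.
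\end{proof}

\section{Proof for partitions of small period}\label{sec:period}

\begin{proof}[Proof of Theorem \ref{th:period}]
Fix $k\ge1$, and let $a(y)=\prod(y-n)$, where $n$ runs over the $h_k(\lambda)$ elements of $S$ with $n\ge k$ and $n-k\notin S$. By \eqref{eq:actions}, the operator $a(\Theta)t^k$ preserves $\Lambda_S$. It raises degrees by $q=k+2h_k(\lambda)$.

Let $P$ be minimal in $\Lambda_S$, and suppose that $q\le2\ell_S(x_0)$. By Lemma \ref{lem:degrees},
\begin{equation}\label{eq:ab}
a(\Theta)t^kP=b(\Theta)P
\end{equation}
for some polynomial $b$, and comparing degrees gives $2(\deg b-\deg a)=k$.

For $Q=q_0t^m+q_1t^{m-1}+\cdots$ with $q_0\ne0$, put $\sigma(Q)=q_1/q_0$. Then $\sigma(tQ)=\sigma(Q)$ and $\sigma(\Theta Q)=\sigma(Q)-x_0$. Lower powers of $\Theta$ do not affect the two leading coefficients in \eqref{eq:ab}. Applying $\sigma$ to both sides gives $x_0\deg a=x_0\deg b$, so $x_0=0$.

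This proves the inequality. The remaining statements follow from it and Theorem \ref{th:weighted}.
\end{proof}

\section{Proof for a fixed $2$-quotient}\label{sec:quotient}

\subsection{Laguerre Wronskians}
Choose index sets $B$ for $\mu$ and $A$ for $\nu$, both of size $m$. For $\alpha\in\C\setminus\Z$, consider the Wronskian
\begin{equation}\label{eq:laguerre}
\Wr_z\bigl[z^{-\alpha}L_a^{(-\alpha)}(z)\ (a\in A),\ L_b^{(\alpha)}(z)\ (b\in B)\bigr],
\end{equation}
where $L_n^{(\alpha)}$ are the Laguerre polynomials. Up to a nonzero constant and a power of $z$, it equals a polynomial $\Phi(z,\alpha)$ that is monic of degree $w$ in $z$ and has total degree $w$ \cite[Theorem 2.2]{MR26}.

We recall its relation to $H_\lambda$, see also \cite{BDS20}. The partition corresponding to $(\delta,\mu,\nu)$ has index set
\[
\{1,3,\dots,2\delta-1\}\cup\{2(b+\delta)+1:b\in B\}\cup\{2a:a\in A\}.
\]
With $z=x^2/2$, the functions $\He_{2n+1}/x$ and $\He_{2n}/x$ are multiples of $L_n^{(1/2)}(z)$ and $z^{-1/2}L_n^{(-1/2)}(z)$. The first $\delta$ indices give a basis of the polynomials in $z$ of degree less than $\delta$. They can be removed from the Wronskian if the other entries are differentiated $\delta$ times. Now $(L_n^{(\beta)})'=-L_{n-1}^{(\beta+1)}$ and $(z^\beta L_n^{(\beta)})'=(n+\beta)z^{\beta-1}L_n^{(\beta-1)}$. Comparing leading terms, we obtain
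\begin{equation}\label{eq:HL}
H_\lambda(x)=2^wx^{\delta(\delta+1)/2}\,\Phi\bigl(x^2/2,\ \delta+\tfrac12\bigr).
\end{equation}

\subsection{Splitting of roots for large $\alpha$}
Put $q_j(s)=\exp(\frac23\partial_s^3)s^j$. After rescaling,
\[
Y_\ell=\Wr[q_1,q_3,\dots,q_{2\ell-1}]
\]
is the $\ell$th Yablonskii--Vorob'ev polynomial \cite{KO96}. It has degree $\ell(\ell+1)/2$, and all its roots are simple \cite{FOU00}.

\begin{proposition}\label{prop:split}
If $\alpha\in\C\setminus\Z$ and $|\alpha|$ is large enough, then $\Phi(\cdot,\alpha)$ has $w$ distinct roots.
\end{proposition}
\begin{proof}
Let $\xi_0$ be a root of $H_\mu$, possibly zero, and let $\ell$ be its level. Choose $\epsilon$ and $\eta$ with $\epsilon^{-2}=\alpha+1$ and $\eta^3=\epsilon$, and set
\[
z=\epsilon^{-2}+\epsilon^{-1}\xi,\qquad\xi=\xi_0+\eta s .
\]
All limits below are as $\alpha\to\infty$, locally uniformly in $s\in\C$.

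We begin with the entries indexed by $B$. In the generating function
\[
\sum_{b\ge0}L_b^{(\alpha)}(z)t^b=\exp\sum_{j\ge1}\Bigl(\frac{\alpha+1}j-z\Bigr)t^j
\]
put $t=-\epsilon\tau$ and $\sigma=\eta\tau$. The right-hand side becomes $e^{R}e^{\xi\tau-\tau^2/2}$, where
\[
R=\sum_{j\ge3}(-1)^{j-1}\frac{j-1}j\eta^{2j-6}\sigma^j+\xi\sum_{j\ge2}(-1)^{j-1}\eta^{2j-3}\sigma^j .
\]
Write $e^R=\sum_ic_i(s,\eta)\sigma^i$. The $c_i$ are polynomials, and at $\eta=0$ the sum is $\exp(\frac23\sigma^3)$. Multiplying $e^{\xi\tau-\tau^2/2}$ by $\sigma$ is the same as applying $\partial_s$ to it. Hence
\[
b!\,(-\epsilon)^bL_b^{(\alpha)}(z)=\sum_ic_i(s,\eta)\,\partial_s^i\He_b(\xi).
\]
Let $J$ be the set of orders \eqref{eq:orders} with $r=m$. By Lemma \ref{lem:level}, the span of the $\He_b(\xi)$, $b\in B$, has a basis tending to $(s^j)_{j\in J}$. So the span of the $L_b^{(\alpha)}(z)$ has a basis $(\varphi_j)_{j\in J}$ with $\varphi_j\to q_j(s)$.

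Next we show that the entries indexed by $A$ do not affect the limit. Put $y=z/\alpha$, so that $y\to1$. As polynomials in $y$,
\[
a!\,(-\alpha)^{-a}L_a^{(-\alpha)}(\alpha y)\longrightarrow(1+y)^a,
\]
and the Wronskian of the limits does not vanish at $y=1$. The monic differential operator of order $m$ that annihilates the $L_a^{(-\alpha)}(z)$ is therefore $\partial_z^m+\sum_{i=1}^m\alpha^{-i}\gamma_i\partial_z^{m-i}$, with $\gamma_i$ analytic and uniformly bounded near $y=1$.

The monic operator $\mathcal D$ that annihilates the $z^{-\alpha}L_a^{(-\alpha)}(z)$ is obtained from it by replacing $\partial_z$ with
\[
\partial_z+\alpha/z=\eta^2\partial_s+1/y .
\]
So $\mathcal D$, written in the variable $s$, tends to the identity, and $\mathcal D\varphi_j\to q_j$.

The Wronskian \eqref{eq:laguerre} is the product of the Wronskian of its first $m$ entries and the Wronskian of the $\mathcal DL_b^{(\alpha)}$. Up to a factor without zeros in the region considered, it thus equals $\Wr_s[\mathcal D\varphi_j:j\in J]$. This tends to $\Wr[q_j:j\in J]$, which is a nonzero multiple of $Y_\ell$ because $q_j'=jq_{j-1}$.

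By Hurwitz's theorem, $\Phi(\cdot,\alpha)$ has $\ell(\ell+1)/2$ distinct roots with $\xi=\xi_0+O(\eta)$. Summing over $\xi_0$ gives $|\mu|$ distinct roots $z=\alpha+O(|\alpha|^{1/2})$. Multiplying all entries of \eqref{eq:laguerre} by $z^\alpha$ interchanges $(B,\alpha)$ and $(A,-\alpha)$. The same argument then gives $|\nu|$ distinct roots $z=-\alpha+O(|\alpha|^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quotient}]
We may assume $w\ge1$. The discriminant of $\Phi$ with respect to $z$ is a polynomial in $\alpha$ of degree at most $w(w-1)$. It is not identically zero, by Proposition \ref{prop:split}.

Suppose that $H_\lambda$ has a multiple nonzero root. Its multiplicity is at least three, so by \eqref{eq:HL} the polynomials $\Phi$ and $\partial_z\Phi$ have a common factor of degree at least two at $\alpha=\delta+\frac12$. Their Sylvester matrix then has corank at least two, and the discriminant vanishes there to order at least two. This can happen for at most $w(w-1)/2$ values of $\delta$.
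\end{proof}

\section{Proof for partitions in a box}\label{sec:box}

A root of high level arises from a root of a smaller Wronskian $H_T$ by adding indices at which one sequence $f_P$ vanishes. We show that $H_T$ typically has few irreducible factors, and that each factor allows few such indices.

Throughout this section $I=\{0,\dots,N-1\}$ and $L=\log N$. We write $X\ll Y$ for $X=O(Y)$, and the implied constants depend at most on $k$.

\subsection{The number of irreducible factors}
By a \emph{factor} we mean a monic irreducible polynomial $F\ne x$ in $\Z[x]$ that divides $H_S$ for some $S\subset I$. Its \emph{size} is the power of two $D$ with $D/2<\deg F\le D$. Since $\deg H_S\le N^2$, there are $O(L)$ possible sizes, and \eqref{eq:rootbound} gives
\[
1\le|F(0)|\le N^{2D}.
\]

We average over primes with logarithmic weights, as in Gallagher's larger sieve \cite{Gal71}. By Chebyshev's estimate there is an absolute constant $\kappa$ with
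\[
\sum_{2<p\le\kappa DL}\log p\ge4DL .
\]
Let $\langle\,\cdot\,\rangle_D$ denote the average over these primes with weights $\log p$. For a factor $F$ of size $D$, the primes dividing $F(0)$ have total weight at most $2DL$. So the primes not dividing $F(0)$ carry at least half of the weight. Put
\[
U_D(S)=|S|+\langle V_p(S)\rangle_D .
\]

\begin{lemma}\label{lem:factors}
For $S\subset I$, the polynomial $H_S$ has at most $2\kappa L\,U_D(S)$ factors of size $D$, counted with multiplicity.
\end{lemma}
\begin{proof}
Let $M$ be their number. A factor of size $D$ with $p\nmid F(0)$ contributes more than $D/2$ nonzero roots modulo $p$. Averaging Lemma \ref{lem:core} gives $\frac12\cdot\frac D2M\le\frac{\kappa DL}2U_D(S)$.
\end{proof}

\subsection{Indices that raise the level}
Let $T\subset I$, let $x_0\ne0$ be a root of $H_T$, and let $P$ be minimal in $\Lambda_T$. Define
\[
E(T,x_0)=\{n\in I\setminus T:f_P(n)=0\},\qquad e(T,x_0)=|E(T,x_0)|.
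\]
If $H_T(x_0)\ne0$, we set $e(T,x_0)=0$.

\begin{lemma}\label{lem:extra}
If $x_0$ is a root of a factor $F$ of $H_T$ of size $D$, then
\[
e(T,x_0)\ll L^2+\sqrt{L\,U_D(T)} .
\]
\end{lemma}
\begin{proof}
Write $E$ and $e$ for short. By Lemma \ref{lem:moves}(b), $\ell_{T\cup E}(x_0)>e$.

Suppose first that $D<4\kappa L$. Some odd prime $p\le\kappa DL\le4\kappa^2L^2$ does not divide $F(0)$. Lemma \ref{lem:modp} then gives $e<p/2\ll L^2$.

Now suppose that $D\ge4\kappa L$. The multiplicity of $F$ in $H_{T\cup E}$ is at least $e^2/2$, so Lemma \ref{lem:factors} gives
\begin{equation}\label{eq:esquared}
e^2\le4\kappa L\,U_D(T\cup E).
\end{equation}
The quantity $V_p(E)$ is at most the number of pairs $(n,n')\in E^2$ with $p\mid n-n'$. If $n\ne n'$, the primes dividing $n-n'$ have total weight at most $L$. Hence $\langle V_p(E)\rangle_D\le e+e^2/(4D)$. Since $V_p(T\cup E)\le2V_p(T)+2V_p(E)$, it follows that
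\[
U_D(T\cup E)\le2U_D(T)+3e+\frac{e^2}{2D}.
\]
The last term contributes at most $e^2/2$ to the right-hand side of \eqref{eq:esquared}. So $e^2\le8\kappa L(2U_D(T)+3e)$, and the claim follows.
\end{proof}

\subsection{Random index sets}
The index set $S$ of the random partition in Theorem \ref{th:box} is a uniformly random $r$-element subset of $I$. Levels never exceed $r$, so we may assume $2\le k\le r$. Let $T$ be a uniformly random subset of $I$ with $r-k+1$ elements.

\begin{lemma}\label{lem:switch}
For every $x_0\ne0$,
\[
\Prob\bigl(\ell_S(x_0)\ge k\bigr)\le(4/N)^{k-1}\,\E\,e(T,x_0)^{k-1}.
\]
\end{lemma}
\begin{proof}
Suppose that $\ell_S(x_0)\ge k$, and let $P$ be minimal in $\Lambda_S$. By Lemma \ref{lem:moves}(c), at least $(r+k)/2$ elements $n\in S$ satisfy $P\notin(\Theta-n)\C[t]$. The number of ordered choices of $k-1$ distinct such elements is at least
\[
\prod_{i=0}^{k-2}\Bigl(\frac{r+k}2-i\Bigr)\ge2^{1-k}\frac{r!}{(r-k+1)!}.
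\]
Remove the chosen elements one at a time. By the same lemma, $P$ stays minimal and the level drops by one at each step. The remaining set $T_0$ thus has $\ell_{T_0}(x_0)\ge1$, and the removed elements lie in $E(T_0,x_0)$. As $T_0$ and the removed elements determine $S$,
\[
\#\{S:\ell_S(x_0)\ge k\}\cdot2^{1-k}\frac{r!}{(r-k+1)!}\le\sum_{|T_0|=r-k+1}e(T_0,x_0)^{k-1}.
\]
It remains to note that
\[
\binom Nr\frac{r!}{(r-k+1)!}=\binom N{r-k+1}\prod_{i=1}^{k-1}(N-r+i)\ge\binom N{r-k+1}\Bigl(\frac N2\Bigr)^{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
For $1\le m\le k$ and every $D$, we have $\E\,U_D(T)^m\ll r^m$.
\end{lemma}
\begin{proof}
By Jensen's inequality it is enough to show that $\E V_p(T)^m\ll r^m$, uniformly in $p$. Each count $k_c$ is hypergeometric, so its variance is at most its mean. Also $V_p(I)=s(1-s/p)\le N$, where $s$ is the remainder of $N$ modulo $p$. Therefore
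\[
\E V_p(T)\le|T|+(|T|/N)^2V_p(I)\le2r .
\]
Exchanging one element of $T$ changes $\sqrt{V_p(T)}$ by at most $\sqrt2$. So the martingale obtained by revealing the elements of $T$ one at a time has at most $r$ increments, each bounded by $\sqrt2$. The Azuma--Hoeffding inequality gives
\[
\Prob\bigl(\sqrt{V_p(T)}\ge\sqrt{2r}+y\bigr)\le\exp(-y^2/4r)\qquad(y\ge0),
\]
and the moment bound follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:box}]
(a) All roots of a factor have the same level. Choose one root of each factor and sum Lemma \ref{lem:switch} over these points. By Lemmas \ref{lem:factors} and \ref{lem:extra}, the probability to be estimated is
\[
\ll N^{1-k}\sum_D\E\Bigl[L\,U_D(T)\bigl(L^2+\sqrt{L\,U_D(T)}\bigr)^{k-1}\Bigr].
\]
There are $O(L)$ values of $D$. By Lemma \ref{lem:moments}, each expectation is $\ll rL(L^2+\sqrt{rL})^{k-1}$. This proves (a).

(b) Let $X$ be $\R\setminus\{0\}$ or $i\R\setminus\{0\}$, and let $\Delta\ge0$ be the difference between the two sides of the corresponding formula in \eqref{eq:count}. By Theorem \ref{th:weighted}, $\Delta\le N$. Moreover, if no nonzero root has level five or more, then $\Delta$ equals
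\[
Z=\#\{x\in X:\ell_S(x)\ge3\}.
\]
By (a) with $k=5$, the excluded event has probability $O(L^4/N)$. Hence $\E\Delta\le\E Z+O(L^4)$.

If $r<3$, then $Z=0$. Otherwise we apply Lemma \ref{lem:switch} with $k=3$. By Theorem \ref{th:weighted}, $H_T$ has at most $N$ distinct roots in $X$. Lemmas \ref{lem:extra} and \ref{lem:moments} now give
\[
\E Z\ll N^{-2}\cdot N\sum_D\E\bigl[L^4+L\,U_D(T)\bigr]\ll\frac{L^5+rL^2}N\ll L^2 .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The root counts for generalised Okamoto polynomials are a special case of one identity for all Wronskian Hermite polynomials. That identity gives the exact numbers of distinct real and imaginary roots unless a nonzero root on an axis has multiplicity six or more. We have excluded such roots for all partitions of period at most six, for all but finitely many partitions of each $2$-weight, and for almost all partitions in a box with $r=o(N/\log^{3/2}N)$.

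We have not proved Veselov's conjecture or \eqref{eq:count} for every partition. For square boxes, Theorem \ref{th:box} gives \eqref{eq:count} only up to an expected error $O(\log^4N)$. Improving Lemma \ref{lem:extra} by a factor $\log^2N$ when $r$ is comparable to $N$ would give the exact count for almost all partitions in this case too.

Roffelsen and Stokes also found the order in which the real zeros and poles of the Okamoto rational solutions occur. Our results concern the numbers of roots only, and we leave open the corresponding ordering problem for the $A_4$ system.

\end{document}
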